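# Real Bands and Zero Band-Gaps of Generalized Associated Lamé Potentials with Arbitrary Real Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the periodic, PT-symmetric potential

$$a(a+1)m\,\mathrm{sn}^2x+b(b+1)m\,\frac{\mathrm{cn}^2x}{\mathrm{dn}^2x}+f(f+1)\frac{\mathrm{dn}^2x}{\mathrm{cn}^2x}+\frac{g(g+1)}{\mathrm{sn}^2x},\qquad \mathrm{Im}\,x=K'/2,$$

for arbitrary real $a,b,f,g$. We find the necessary and sufficient condition for its spectrum to be real for every $m$, and under this condition we determine exactly which band gaps have zero width. Such a classification was previously known for integer parameters and for $f=g=0$. For all real parameters we also obtain the leading asymptotics of the high band gaps. Finally, we show that, in contrast to the integer case, the spectrum can be complex for small $m$ and real for $m$ near 1. For a two-parameter family we locate this transition exactly.

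## I. Introduction

Few periodic potentials allow one to decide, gap by gap, whether two neighbouring bands touch. One of them is the associated Lamé potential

$$V(x)=a(a+1)m\,\mathrm{sn}^2x+b(b+1)m\,\frac{\mathrm{cn}^2x}{\mathrm{dn}^2x}. \tag{1}$$

The Jacobi functions have parameter $0<m<1$ and quarter periods $K$ and $iK'$. Khare and Sukhatme [1] applied the theorems of Magnus and Winkler [2] on Ince's equation to (1). They showed that the number of bands is finite for integer $a,b$, and that all but finitely many gaps of one period vanish when $a+b$ or $a-b$ is an integer. They also constructed mid-band states. Some of their exact gap counts rested on examples, and Volkmer [3] later solved the coexistence problem for Ince's equation.

The potential (1) belongs to Darboux's family, also called the generalized associated Lamé potentials [4]:

$$V(x)=a(a+1)m\,\mathrm{sn}^2x+b(b+1)m\frac{\mathrm{cn}^2x}{\mathrm{dn}^2x}+f(f+1)\frac{\mathrm{dn}^2x}{\mathrm{cn}^2x}+\frac{g(g+1)}{\mathrm{sn}^2x}. \tag{2}$$

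The four terms have poles at $iK'$, $K+iK'$, $K$ and $0$ respectively. We consider $H=-d^2/dx^2+V$ on the line $\mathrm{Im}\,x=K'/2$, where $V$ is smooth and has period $2K$. For $f=g=0$ the spectrum is that of (1) on the real axis. In general $H$ is not self-adjoint, and its bands need not be real.

For integer parameters, (2) is a finite-gap Treibich–Verdier potential [5]. Chen and Lin [6] found the integers for which the band edges are real and distinct for every $m$. Chen, Fu and Lin [7] proved that for all other integers the spectrum is real for no $m$. They also located the closed gaps in the real case, extending a result for the Lamé potential [8]. These works depend on the spectral polynomial, which does not exist for general parameters.

What happens when the parameters are not integers? When is the spectrum real, which gaps close, and how wide are the others? Is reality still independent of $m$? To state our answers, put

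$$\mu_1=a+b+1,\qquad \mu_2=b-a,\qquad \mu_3=f+g+1,\qquad \mu_4=f-g, \tag{3}$$

$$N_n=\{-(n-1),-(n-3),\dots,n-1\},\qquad P(j)=\prod_{i=1}^4(j-\mu_i),\qquad D_n=\prod_{j\in N_n}P(j). \tag{4}$$

Let $E_0,E_1^-,E_1^+,E_2^-,\dots$ be the periodic and antiperiodic eigenvalues, ordered by real part and repeated according to algebraic multiplicity. Throughout, $a,b,f,g$ are arbitrary real numbers.

**Theorem 1.** *The following are equivalent.*

- *(A) The spectrum is real for every $m\in(0,1)$.*
- *(B) The spectrum is real for a sequence of values $m\to0$.*
- *(C) $D_n\ge0$ for every $n\geq1$.*

**Theorem 2.** *Assume (C). For every $m$, we have $E_n^-=E_n^+$ if and only if at least two of $\mu_1,\dots,\mu_4$, counted with repetition, lie in $N_n$. There are two independent periodic or antiperiodic solutions at this energy if and only if $N_n$ contains one of $\mu_1,\mu_2$ and one of $\mu_3,\mu_4$.*

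Next let $q=e^{-\pi K'/K}$ and

$$A_n=\sin\pi a+(-1)^n\sin\pi b,\qquad G_n=\sin\pi g+(-1)^n\sin\pi f. \tag{5}$$

**Theorem 3.** *For all parameters and fixed $m$, as $n\to\infty$,*

$$(E_n^+-E_n^-)^2=\Big(\frac{2\pi n}{K^2}\Big)^2\Big[A_nG_n\,q^n+\big(A_n^2\cos^2\pi f+G_n^2\cos^2\pi b\big)q^{2n}\Big](1+o(1)). \tag{6}$$

Finally, put

$$\lambda_1=a+g+1,\qquad\lambda_2=a-g,\qquad\lambda_3=b+f+1,\qquad\lambda_4=b-f. \tag{7}$$

Call the parameters *nonresonant* if the nonnegative members of the four lists $|\lambda_i|-1,|\lambda_i|-3,\dots$ are all positive and all distinct. This holds outside a locally finite union of hyperplanes. It never holds for integer parameters.

**Theorem 4.** *Suppose that (C) fails, so that the spectrum is not real for small $m$.*

- *(i) If $D_n<0$ for infinitely many $n$, the spectrum is real for no $m$.*
- *(ii) If $D_n<0$ for only finitely many $n$ and the parameters are nonresonant, the spectrum is real for all $m$ sufficiently close to 1.*

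For integer parameters, Theorems 1 and 2 are another form of the criterion and gap count of [6,7]. Volkmer has announced a solution of the coexistence problem for Heun's equation for certain parameter configurations [9]. That abstract does not specify them, and they may overlap with the last sentence of Theorem 2.

In Sec. II we recall some facts about Hill's equation and put $H$ in tridiagonal form. Theorem 1 is proved in Sec. III. In Sec. IV we prove Theorem 2 and locate the mid-band states of [1]. In Sec. V we derive an exact dispersion relation and deduce Theorem 3. Section VI contains the proof of Theorem 4 and an exactly solvable transition. Open problems are listed in Sec. VII.

## II. Known Theorems and a Three-Term Recursion

Let $\Delta(E)$ be the trace of the translation $x\to x+2K$ on the solutions of $H\psi=E\psi$. We use the following standard facts about bounded complex periodic potentials [10,11].

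- The spectrum is $\Delta^{-1}([-2,2])$.
- The zeros of $\Delta-2\cos\pi\nu$ are the eigenvalues of the problem $\psi(x+2K)=e^{-i\pi\nu}\psi(x)$, and their orders are the algebraic multiplicities.
- The function $\Delta$ is entire, and
$$\Delta(E)=2\cos(2K\sqrt E)+O\big(|E|^{-1/2}e^{2K|\mathrm{Im}\sqrt E|}\big). \tag{8}$$
- (Counting lemma.) For large $n$, exactly $2n+1$ zeros of $\Delta^2-4$ lie to the left of the line $\mathrm{Re}\,E=((n+\frac12)\pi/2K)^2$, and none lies on it.

The last two statements are locally uniform in $0\le m<1$. Note that $V\to0$ uniformly on our line as $m\to0$. Since $\overline{V(-\bar x)}=V(x)$, the function $\Delta$ is real on the real axis.

**Lemma 1.** *If $\Delta-2$ has only real zeros, so does $\Delta'$. If $\Delta^2-4$ has only real zeros, the spectrum is real, $\Delta'\ne0$ inside the bands, and*

$$E_0<E_1^-\le E_1^+<E_2^-\le E_2^+<\cdots,\qquad \Delta(E_n^\pm)=2(-1)^n. \tag{9}$$

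*Proof.* The argument is classical. By Hadamard's theorem, $\Delta'/(\Delta\mp2)$ is the sum of $(E-E_j)^{-1}$ over the zeros $E_j$ of $\Delta\mp2$. If these are real, the sum has negative imaginary part for $\mathrm{Im}\,E>0$. This gives the first claim.

If both sets of zeros are real, the ratio of the two sums cannot be negative. Hence $\Delta(E)\notin[-2,2]$ for nonreal $E$. It follows that $\Delta$ has no critical point with $-2<\Delta<2$, and that a multiple zero of $\Delta^2-4$ is double and is a local maximum on the real axis. Otherwise $\Delta^{-1}([-2,2])$ would leave the axis. Since $\Delta\to+\infty$ as $E\to-\infty$, we obtain (9). ∎

Put $k=\sqrt m$ and $w=k\,\mathrm{sn}^2x$. As $x$ traverses one period of our line, $w$ goes once clockwise around the unit circle. Define

$$e_\kappa=w^{\kappa/2}(1-k/w)^{(f+1)/2}(1-kw)^{-b/2}=\text{const}\cdot k^{\kappa/2}\,\mathrm{sn}^{\kappa-f-1}x\;\mathrm{cn}^{f+1}x\;\mathrm{dn}^{-b}x. \tag{10}$$

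By Fourier's theorem, the $e_\kappa$ with $\kappa\in\nu+2\mathbb Z$ form a Riesz basis for the functions with multiplier $e^{-i\pi\nu}$. For $y=\mathrm{sn}^sx\,\mathrm{cn}^tx\,\mathrm{dn}^rx$, differentiation gives

$$\frac{y''}{y}=\frac{s(s-1)}{\mathrm{sn}^2x}+t(t-1)\frac{\mathrm{dn}^2x}{\mathrm{cn}^2x}+r(r-1)m\frac{\mathrm{cn}^2x}{\mathrm{dn}^2x}+(s+t+r)(s+t+r+1)m\,\mathrm{sn}^2x-(s+t)^2-m(s+r)^2 .$$

Therefore

$$He_\kappa=-k\,u(\kappa-1)\,e_{\kappa-2}+d(\kappa)\,e_\kappa-k\,v(\kappa+1)\,e_{\kappa+2}, \tag{11}$$

where, with $\sigma=\frac12\sum\mu_i$,

$$v(j)=(j-\mu_1)(j-\mu_2),\qquad u(j)=(j-\mu_3)(j-\mu_4),\qquad d(\kappa)=\kappa^2+m(\kappa-\sigma)^2. \tag{12}$$

Call this tridiagonal matrix $J_\nu$. It has compact resolvent on the fixed domain $\sum|\kappa|^4|c_\kappa|^2<\infty$, and at $k=0$ it equals $\mathrm{diag}(\kappa^2)$. Its eigenvalue equation is

$$-k\,v(\kappa-1)c_{\kappa-2}+(d(\kappa)-E)c_\kappa-k\,u(\kappa+1)c_{\kappa+2}=0. \tag{13}$$

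Eigenfunctions and generalized eigenfunctions are analytic, so their coefficients decay exponentially.

At either end, the limiting characteristic roots of (13) are $k$ and $1/k$. By the Poincaré–Perron theorem, on each far tail there are two solutions whose successive ratios tend to these roots. The square-summable solutions on a tail thus form a one-dimensional space and decay exponentially. In particular, *two independent eigenvectors have a nontrivial combination that vanishes on a prescribed far tail.*

We call $\kappa$ a *site*, and we call $j=\kappa+1$ the *bond* between $\kappa$ and $\kappa+2$. The two matrix entries across $j$ have product $mP(j)$. If $v(j)=0$, the sites below $j$ span an invariant subspace. If $u(j)=0$, the sites above $j$ do.

The bonds with $P(j)=0$ cut the sites into *blocks*. At most one entry crosses each cut, and rescaling the blocks by constants makes these entries arbitrarily small. The eigenvalues of $J_\nu$, with algebraic multiplicities, are therefore those of its blocks.

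**Lemma 2.** *The set of eigenvalues of each block is unchanged by permutations of the $\mu_i$. The function $\Delta$ is unchanged by permutations and by any even number of sign changes.*

This symmetry is known from the integral transformations of Heun's equation [12,13]. We include a short proof.

*Proof.* A permutation preserves $d$ and $uv=P$. Within a block, the old and new matrices are related by a diagonal rescaling whose successive ratios tend to 1. Such a rescaling preserves exponential decay, which proves the first claim.

For generic $\nu$ there is only one block, and the old and new functions $\Delta-2\cos\pi\nu$ both have simple zeros. They then agree by Hadamard's theorem and (8). Finally, $b\to-b-1$ leaves $V$ unchanged and replaces $(\mu_1,\mu_2)$ by $(-\mu_2,-\mu_1)$. ∎

The numbers $D_n$ have the same symmetry, because $N_n=-N_n$.

We shall often use the following *labelling rule*. Suppose that the groups $\{E_0\},\{E_1^\pm\},\{E_2^\pm\},\dots$ are separated from one another by vertical lines for all $0\le k\le k_0$. Then on this interval each block of $J_0$ or $J_1$ has as many eigenvalues in the $n$-th group as it has sites among $\pm n$. This is clear at $k=0$, and the ranks of the spectral projections are continuous in $k$.

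## III. Arbitrary $a,b,f,g$ and Reality of the Spectrum

Positivity of off-diagonal products has been used for finite matrices attached to Heun's equation in [14,15]. Infinite tridiagonal matrices were used for Lamé's equation in [16]. Under (C) the products need not all be positive, but it will be enough to have positivity in one block.

**Lemma 3.** *Let $\nu$ be real and $k>0$. Let $r$ be a bond with $v(r)=0$, or let $r=\infty$. If $P(j)>0$ at all bonds $j<r$, the eigenvalues of the block $\kappa<r$ are real and algebraically simple.*

*Proof.* Define positive weights by $\omega_{\kappa+2}v(\kappa+1)=\omega_\kappa u(\kappa+1)$. They grow more slowly than any exponential. The block is symmetric for the inner product $\sum\omega_\kappa c_\kappa\overline{c'_\kappa}$ on exponentially decaying sequences. The block is invariant, so all its generalized eigenvectors are such sequences. Hence its eigenvalues are real and it has no Jordan chains.

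Two independent eigenvectors would have a combination with a lowest occupied site $\kappa<r$. Equation (13) would then give $u(\kappa-1)=0$, contrary to the hypothesis. ∎

Clearly (A) implies (B). We treat the other two implications of Theorem 1 separately.

**(i) (C) implies (A).**

Since $D_1=\mu_1\mu_2\mu_3\mu_4\ge0$, Lemma 2 lets us take all $\mu_i\ge0$. We may also place the least even integer and the least odd integer among the $\mu_i$, when they exist, in the first two positions.

Take $\nu=0$ or $1$. Let $r$ be the least bond with $P(r)=0$, or $\infty$ if there is none. We have $P(j)>0$ for $j<0$. For a bond $0\le j<r$, the number $D_{j+1}$ is nonzero and hence positive. Now $D_1=P(0)$, and $D_{j+1}=D_{j-1}P(j)P(-j)$ for $j\geq1$, with $D_0=1$. Thus $P(j)>0$ at every bond below $r$. Lemma 3 therefore applies to the block $L=\{\kappa<r\}$, which contains all the negative sites.

Let $k_*$ be the supremum of those $k_0$ such that $\Delta^2-4$ has only real zeros throughout $[0,k_0]$. Suppose that $k_*<1$. By continuity the zeros are real at $k_*$, and by Lemma 1 the groups are separated on $[0,k_*]$. The counting lemma keeps the high groups separated uniformly. Hence all groups stay separated on a slightly larger interval, and the labelling rule holds there.

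On this larger interval, $E_0$ is real because it is alone in its group. If $n\in L$, both $E_n^\pm$ belong to $L$ and are real by Lemma 3. If $n\notin L$, they belong to two different blocks. Each is then the only eigenvalue of a real matrix in a vertical strip, so it is again real. This contradicts the definition of $k_*$, and (A) follows from Lemma 1.

**(ii) (B) implies (C).**

Suppose $D_n<0$. We show that $E_n^\pm$ are nonreal for all small $k>0$.

Take $\nu=n+\varepsilon$, with $(\varepsilon,E,k)$ in a small complex neighbourhood of $(0,n^2,0)$. The part of $J_\nu-E$ on the sites other than $\pm n+\varepsilon$ is invertible by a Neumann series. Eliminating these sites leaves a $2\times2$ matrix with analytic determinant

$$F=F_+F_--k^{2n}C,\qquad F_\pm=(n\pm\varepsilon)^2-E+O(k),\qquad C=\frac{\prod_{j\in N_n}P(j+\varepsilon)}{\det(M-E)^2}. \tag{14}$$

Here $F_\pm$ are the diagonal entries and $M$ is the matrix on the $n-1$ intermediate sites. At $(0,n^2,0)$ we have $C<0$.

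Let $\zeta_\pm(\varepsilon,k)$ be the zero of $F_\pm$ near $n^2$, and put $y(\varepsilon)=\zeta_+-\zeta_-=4n\varepsilon+O(k)$. The power sums of the two zeros of $F$ are contour integrals of $E^s\,\partial_EF/F$ over a fixed small circle. The squared difference of these zeros is therefore $y(\varepsilon)^2+O(k^{2n})$.

These zeros solve $\Delta=2\cos\pi(n+\varepsilon)$, so their squared difference is even in $\varepsilon$. Hence

$$\big(y(\varepsilon)+y(-\varepsilon)\big)\big(y(\varepsilon)-y(-\varepsilon)\big)=O(k^{2n}).$$

On a small fixed circle $|\varepsilon|=\varepsilon_0$, the second factor is bounded away from zero for small $k$. The maximum principle, applied to the first factor, gives $y(0)=O(k^{2n})$.

Now let $\varepsilon=0$ and let $E,k$ be real. Then $F_+F_-$ is $(E-\zeta_+)(E-\zeta_-)$ times a factor close to 1, so it is bounded below by $-O(k^{4n})$. Since $C<0$, we get $F>0$ for small $k>0$. Neither zero is real, and Theorem 1 is proved. ∎

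Condition (C) is a finite test. Order the $|\mu_i|$ as $t_1\le t_2\le t_3\le t_4$. By the recursion for $D_n$ used above, (C) says that:

- $\mu_1\mu_2\mu_3\mu_4\ge0$, and
- for every integer $j$ in $(t_1,t_2)\cup(t_3,t_4)$, some $t_i<j$ is an integer of the same parity as $j$.

As an illustration, take $(a,b,f,g)=(\frac13,2,\frac74,\frac12)$. Then $\mu=(\frac{10}3,\frac53,\frac{13}4,\frac54)$, and neither interval contains an integer. This complex potential has real spectrum for every $m$.

## IV. Band Gaps of Zero Width and Mid-Band States

When $\mu_3$ is a bond, an eigenfunction supported on the sites $\kappa>\mu_3$ has the form

$$\psi=\mathrm{sn}^{g+1}x\;\mathrm{cn}^{f+1}x\;\mathrm{dn}^{-b}x\;h(w), \tag{15}$$

with $h$ holomorphic in $|w|<1/k$. The next lemma does not require (C).

**Lemma 4.** *If $f+\frac12$ and $g+\frac12$ are nonnegative integers, the energy of an eigenfunction (15) is a multiple zero of $\Delta^2-4$.*

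*Proof.* Here $\mu_3$ is an integer, so $\psi$ is periodic or antiperiodic. We have

$$\psi^2dx=\text{const}\cdot w^{g+1/2}(k-w)^{f+1/2}(1-kw)^{-b-1/2}h(w)^2\,dw .$$

By Cauchy's theorem the integral of $\psi^2$ over a period vanishes. But $\bar\psi$ is the corresponding eigenfunction of the adjoint problem. At an algebraically simple eigenvalue it could not be orthogonal to $\psi$. ∎

Now assume (C). By Theorem 1 and Lemma 1, the labelling rule holds for all $k$ and for all parameter sets related by Lemma 2.

We can arrange $\mu_i\ge0$ without changing the equation except by a translation. First choose $a,b,f,g\ge-\frac12$, using $a\to-a-1$ and its analogues. Then $\mu_1\geq|\mu_2|$, $\mu_3\geq|\mu_4|$ and $\mu_2\mu_4\geq0$. If necessary, translate $x$ by $K$, which reverses the signs of $\mu_2$ and $\mu_4$. We prove Theorem 2 in four steps.

**(i) A necessary condition for two independent solutions.**

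Suppose there are two independent eigenfunctions at $E_n^-=E_n^+$. Some combination of them has a lowest occupied site $\kappa$, and (13) gives $u(\kappa-1)=0$. Thus $\kappa-1$ is $\mu_3$ or $\mu_4$. The energy is an eigenvalue of the part of $J_n$ on the sites $\geq\kappa>0$, so $n\ge\kappa$ by the labelling rule. Hence $\mu_3$ or $\mu_4$ lies in $N_n$.

Next replace $b$ by $-b-1$, so that the zeros of $v$ become $-\mu_1$ and $-\mu_2$. The same argument, applied to the highest occupied site, shows that $\mu_1$ or $\mu_2$ lies in $N_n$.

**(ii) No $\mu_i$ lies in $N_n$.**

Both sites $\pm n$ belong to the block $L$ of Sec. III. The gap is open by Lemma 3.

**(iii) Exactly one $\mu_i$ lies in $N_n$.**

By Lemma 2 we may suppose that it is $\mu_3$. Assume that the gap is closed. The sites $\kappa>\mu_3$ span an invariant subspace and include $n$, so there is an eigenfunction (15) at this energy.

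Replacing $f,g$ by $-f-1,-g-1$ preserves $V$ and reverses the sign of $\mu_3$. The same reasoning gives an eigenfunction at the same energy of the form

$$\tilde\psi=\mathrm{sn}^{-g}x\;\mathrm{cn}^{-f}x\;\mathrm{dn}^{-b}x\;\tilde h(w).$$

By (i), $\psi$ and $\tilde\psi$ are proportional. Therefore

$$w^{g+1/2}(k-w)^{f+1/2}=\text{const}\cdot\tilde h/h$$

is meromorphic in $|w|<1/k$, and $f+\frac12$ and $g+\frac12$ are integers. Thus $\mu_4=\mu_3-(2g+1)$ is an integer of the same parity as $\mu_3$. It is nonnegative and not in $N_n$, so $\mu_4\ge n+1$.

The same identity shows that $h$ vanishes at $0$ to order at least $-(g+\frac12)=(\mu_4-\mu_3)/2$. Hence $\psi$ is supported on the sites $\kappa>\mu_4$. These include neither $n$ nor $-n$, which contradicts the labelling rule. The gap is therefore open.

**(iv) At least two $\mu_i$ lie in $N_n$.**

Permute two of them into the positions $\mu_3\ge\mu_4\ge0$. Then $f+\frac12$ and $g+\frac12$, which equal $(\mu_3\pm\mu_4)/2$, are nonnegative integers. By the labelling rule, one of $E_n^\pm$ has an eigenfunction (15). The gap is closed by Lemma 4.

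Return to the unpermuted parameters, and suppose that $s\in\{\mu_1,\mu_2\}$ and $t\in\{\mu_3,\mu_4\}$ lie in $N_n$. After $b\to-b-1$, the disjoint sets $\kappa<-s$ and $\kappa>t$ both span invariant subspaces. They contain $-n$ and $n$ respectively, so each supplies an eigenfunction at the closed gap. This completes the proof of Theorem 2. ∎

For the associated Lamé potential, $(\mu_3,\mu_4)=(1,0)$. Exactly one of these lies in each $N_n$, so every $D_n$ vanishes. For $a\ge b\ge-\frac12$, the $n$-th gap is closed precisely when

$$n-(a-b)\in\{1,3,5,\dots\}\quad\text{or}\quad n-(a+b)\in\{2,4,6,\dots\}. \tag{16}$$

This case is covered by Ince's equation [2,3]. For $(a,b)=(3,2)$ the open gaps are $n=1,3,5$, and for $(3,1)$ they are $n=1,2,4$. Both lists agree with [1].

For a complex illustration, take $(a,b,f,g)=(\frac13,2,\frac32,\frac12)$, so that $\mu=(\frac{10}3,\frac53,3,1)$. The spectrum is real, and exactly the gaps $n=4,6,8,\dots$ are closed. Each of them carries only one periodic solution.

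The blocks also locate the algebraic states inside the bands. Assume (C) and let $\nu$ be real and not an integer. By Lemma 1, $J_\nu$ has one simple eigenvalue inside each band. The eigenvalue that starts from the site $\kappa$ at $k=0$ therefore stays in its block and in band number $\lceil|\kappa|\rceil$.

If $a+\frac12$ is a positive integer, there are $a+\frac12$ sites between the bonds $\mu_2$ and $\mu_1$, namely

$$\kappa=b-a+1,\ b-a+3,\ \dots,\ a+b.$$

When $a+b$ is not an integer, the finite matrix (11) on these sites thus has real simple eigenvalues, one in each of the bands $\lceil|\kappa|\rceil$. States of this kind were constructed in [1,4]. For $f=g=0$ and integer $b$ they have $\Delta=0$ and period $8K$. For example, $a=\frac32$ and $f=g=0$ give

$$E=b^2+b+\tfrac54(1+m)\pm\sqrt{(2b+1)^2(1-m)+m^2}.$$

For $b=0,1,2$ these are the mid-band energies found in [1].

## V. An Exact Dispersion Relation and the Widths of the High Gaps

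We now drop (C) and use the imaginary period. The formula derived below is a real form of the Fricke relation among monodromy traces, in a parametrization of the kind used by Jimbo [17].

Let $E$ be real. Suppose that in the strip $0<\mathrm{Re}\,x<K$ there are nonzero solutions with

$$\chi_\pm(x+2iK')=e^{\mp\ell}\chi_\pm(x),\qquad \chi_-(x)=\overline{\chi_+(\bar x)},\qquad \ell>0 .$$

Consider the rectangle with vertices $0,K,K+iK',iK'$. Each side defines an antilinear involution on solutions: continue the solution across that side, reflect the argument, and conjugate. Call these involutions $S_b,S_t,S_l,S_r$ for the bottom, top, left and right sides. Then $S_b\chi_\pm=\chi_\mp$ and $S_t\chi_\pm=e^{\mp\ell}\chi_\mp$. Write

$$S_l\chi_+=\alpha\chi_++\beta\chi_-,\qquad S_l\chi_-=\gamma\chi_++\delta\chi_-,$$

and use primed letters for $S_r$.

The Wronskian $W=\chi_+\chi_-'-\chi_+'\chi_-$ is purely imaginary, and $S_l$ sends a Wronskian to minus its conjugate. Hence $\alpha\delta-\beta\gamma=1$. Together with $S_l^2=1$, this gives $\delta=\bar\alpha$ and $|\alpha|^2=1+\beta\gamma$. The same holds for $S_r$.

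The product $S_lS_b$ is the clockwise half-turn about $0$. The local exponents there are $g+1$ and $-g$, so its trace is $2i\sin\pi g$. The orientation reverses from each corner to the next. Writing $s_a=\sin\pi a$ and so on, we obtain

$$\beta+\gamma=2is_g,\quad e^{\ell}\beta+e^{-\ell}\gamma=-2is_a,\quad \beta'+\gamma'=-2is_f,\quad e^{\ell}\beta'+e^{-\ell}\gamma'=2is_b. \tag{17}$$

Thus

$$\beta=-i\frac{s_a+e^{-\ell}s_g}{\sinh\ell},\quad \gamma=i\frac{s_a+e^{\ell}s_g}{\sinh\ell},\quad \beta'=i\frac{s_b+e^{-\ell}s_f}{\sinh\ell},\quad \gamma'=-i\frac{s_b+e^{\ell}s_f}{\sinh\ell}. \tag{18}$$

The product $S_lS_r$ is translation by $2K$, and its trace is $2\,\mathrm{Re}(\alpha\bar\alpha')-\beta'\gamma-\beta\gamma'$. Writing $\alpha\bar\alpha'=\rho e^{i\phi}$ with $\rho\geq0$, we arrive at

$$\tfrac12\Delta=\rho\cos\phi+X,\qquad X=\frac{s_as_b+s_fs_g+(s_as_f+s_bs_g)\cosh\ell}{\sinh^2\ell}, \tag{19}$$

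$$\rho^2=\Big(1+\frac{s_a^2+s_g^2+2s_as_g\cosh\ell}{\sinh^2\ell}\Big)\Big(1+\frac{s_b^2+s_f^2+2s_bs_f\cosh\ell}{\sinh^2\ell}\Big). \tag{20}$$

Expanding these expressions gives the identity that controls the gaps:

$$\rho^2-\big(1-(-1)^nX\big)^2=\frac{Z_n(\ell)}{\sinh^2\ell},\qquad Z_n=A_n^2+G_n^2+2A_nG_n\cosh\ell-(A_ns_f-G_ns_b)^2. \tag{21}$$

We next construct $\chi_\pm$, with estimates that serve both for large $E$ and for $m$ near 1.

**Lemma 5.** *Let $V_0$ be real, and suppose $|V-V_0|\le\epsilon$ on the line $\mathrm{Re}\,x=K/2$. For real $p$ with $\epsilon/(1+|p|)$ sufficiently small, there are a real energy $E(p)=E(-p)$ and a solution $\chi_p=e^{ipx}h_p(x)$, both continuous in $p$. The function $h_p$ has period $2iK'$, we have $\chi_{-p}(x)=\overline{\chi_p(\bar x)}$, and on that line*

$$|E(p)-p^2-V_0|\le\epsilon,\qquad h_p=1+O\Big(\frac{\epsilon}{1+|p|}\Big),\qquad h_p'=O(\epsilon). \tag{22}$$

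*The constants are uniform for $K'$ in compact subsets of $(0,\infty)$.*

*Proof.* On periodic functions on this line, the operator $-(d/dx+ip)^2$ is normal. Its eigenvalues are $(p-ij\pi/K')^2$ with $j\in\mathbb Z$. Their distances from $p^2$ are at least $c|j|(|j|+|p|)$. Adding $V-V_0$ therefore leaves exactly one eigenvalue within $\epsilon$ of $p^2$.

For $j\neq0$, the $j$-th Fourier coefficient of its eigenfunction $h_p$ is at most $C/(|j|(|j|+|p|))$ times that of $(V-V_0)h_p$ in modulus. The Cauchy–Schwarz inequality shows that the mean of $h_p$ is nonzero. With the mean normalized to 1, it also gives (22).

Reflection and uniqueness give $E(-p)=\overline{E(p)}$ and the formula for $\chi_{-p}$. The two Floquet multipliers have product 1, so uniqueness also gives $E(-p)=E(p)$. ∎

For $p>0$ we take $\chi_\pm=\chi_{\pm p}$, so that $\ell=2K'p$. The energy determines $\cosh\ell$. Hence $E(p)$ is injective for $p>0$, and therefore increasing.

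Fix $m$ and let $p\to\infty$. Along the horizontal midline of the rectangle, the usual Volterra estimate gives $\chi_\pm=e^{\pm ipx}(1+O(1/p))$ and $\chi_\pm'=\pm ipe^{\pm ipx}(1+O(1/p))$. Hence $\alpha=1+o(1)$ and $\alpha'=e^{-2iKp}(1+o(1))$. We may thus choose $\phi$ continuously with

$$\phi=2K\sqrt E+o(1),\qquad \ell=2K'\sqrt E+o(1). \tag{23}$$

*Proof of Theorem 3.* Put $\theta=2K\sqrt E-n\pi$, and let $\theta_\pm$ correspond to $E_n^\pm$. These two numbers tend to zero, and they are either real or conjugate. Choose a real interval $I_n$ shrinking to $\theta=0$ that contains $\mathrm{Re}\,\theta_\pm$ and a point where $\phi=n\pi$. We compute the maximum of $(-1)^n\Delta-2$ on $I_n$ in two ways.

By (8), this function tends to $2\cos\theta-2$ uniformly on $|\theta|\le1$. Dividing out its two zeros and using the maximum principle, we find

$$(-1)^n\Delta-2=-(\theta-\theta_+)(\theta-\theta_-)(1+o(1))\quad\text{on } I_n.$$

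The maximum is therefore $\frac14(\theta_+-\theta_-)^2(1+o(1))$.

On the other hand, $\rho\to1$ and $X\to0$, so (19), (21) and (23) give

$$(-1)^n\Delta-2\le2\big(\rho-1+(-1)^nX\big)=4q^{2n}Z_n(\ell)(1+o(1)),$$

with equality where $\phi=n\pi$. Uniformly on $I_n$,

$$Z_n(\ell)=\big[A_nG_nq^{-n}+A_n^2\cos^2\pi f+G_n^2\cos^2\pi b\big](1+o(1)).$$

Indeed, the first term dominates if $A_nG_n\neq0$, and the bracket equals $Z_n$ exactly if $A_nG_n=0$. Comparing the two values of the maximum, and using

$$E_n^+-E_n^-=\frac{n\pi}{2K^2}(\theta_+-\theta_-)(1+o(1)),$$

we obtain (6). ∎

As an illustration, the associated Lamé potential has, for all real $a$ and $b$,

$$E_n^+-E_n^-=\frac{2\pi n}{K^2}\,\big|\sin\pi a+(-1)^n\sin\pi b\big|\,q^n\,(1+o(1)). \tag{24}$$

Together with (16), this describes the gaps for parameters that are neither integers nor half-integers, the first of the problems raised at the end of [1].

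## VI. Transition from Complex to Real Spectrum

The addition formulas give

$$A_nG_n=4\prod_{i=1}^4\sin\frac{\pi(\mu_i+n-1)}2 .$$

On $|\mu|\le n$, the functions $\sin(\pi(\mu+n-1)/2)$ and $\prod_{j\in N_n}(j-\mu)$ have the same simple zeros. Hence $D_n$ and $A_nG_n$ have the same sign, or vanish together, once $n\ge\max|\mu_i|$. We now prove the two parts of Theorem 4.

**(i) Infinitely many $D_n$ are negative.**

Then $A_nG_n<0$ for one parity of $n$. By (6), $E_n^\pm$ are nonreal for all large $n$ of that parity, whatever the value of $m$.

**(ii) Finitely many $D_n$ are negative.**

Now $A_nG_n\ge0$ for both parities. Since $|A_ns_f-G_ns_b|\le|A_n|+|G_n|$, we have $Z_n\ge0$. By (19) and (21),

$$(-1)^n\Delta\ge2\quad\text{wherever}\quad\phi=n\pi. \tag{25}$$

We shall find enough real points with $(-1)^n\Delta\geq2$ to account for every zero of $\Delta^2-4$. For Lamé's equation, the limit $m\to1$ of the discriminant was studied in [18].

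Let $k'=\sqrt{1-m}\to0$, so that $K=\log(4/k')+o(1)$ and $K'=\pi/2+O(k'^2)$. Put

$$V_0=a(a+1)+b(b+1)+f(f+1)+g(g+1),\qquad U_1(\xi)=\frac{g(g+1)}{\sinh^2(\xi+i\pi/4)}-\frac{a(a+1)}{\cosh^2(\xi+i\pi/4)} .$$

Define $U_2$ in the same way with $(b,f)$ in place of $(a,g)$. Expand the elliptic functions as sums of hyperbolic functions, one for each column of poles. This gives $V=V_0+O(k')$ on $\mathrm{Re}\,x=K/2$, and for $|\xi|\le K/2$,

$$V(\xi+iK'/2)=V_0+U_1(\xi)+O(k'),\qquad V(K+\xi+iK'/2)=V_0+U_2(\xi)+O(k').$$

In particular, Lemma 5 applies to all real $p$ with $\epsilon=O(k')$.

The $U_i$ are PT-symmetric Scarf II potentials. Let $j_\pm\sim e^{\pm ip\xi}$, as $\xi\to\pm\infty$, be their Jost solutions, and define $\tau_i$ by $W(j_-,j_+)=2ip\,\tau_i(p)$. The known transmission amplitude [19] gives, after use of the duplication formula,

$$\tau_1(p)=\frac{2\pi\,4^{ip}\,\Gamma(-ip)\,\Gamma(1-ip)}{\prod_{j=1}^2\Gamma\big(\frac{1+\lambda_j-ip}2\big)\Gamma\big(\frac{1-\lambda_j-ip}2\big)}. \tag{26}$$

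The function $\tau_2$ is the same with $\lambda_3,\lambda_4$.

Put $\tau=\tau_1\tau_2$. It tends to 1 at infinity in the closed upper half-plane, and $\tau(-\bar p)=\overline{\tau(p)}$. By nonresonance it has a double pole at $0$ and no real zeros. Its zeros in the upper half-plane are simple, and they lie at the points $i\eta$ where $\eta$ runs over the positive members of the lists $|\lambda_j|-1,|\lambda_j|-3,\dots$. Let $N$ be their number. With $\arg\tau(+\infty)=0$, the argument principle gives

$$\arg\tau(0+)=-(N-1)\pi. \tag{27}$$

Consider first the energies $E(p)$ with $p>0$. On $0\le\xi\le K/2$, compare $e^{\pm pK'/2}\chi_\pm(\xi+iK'/2)$ with $j_+(\xi,\pm p)$. At $\xi=K/2$ their values differ by $O(k')$, and their derivatives by $O((1+p)k')$. They solve Volterra equations whose kernel $\sin p(\xi'-\xi)/p$ is bounded by $\xi'$ and whose potentials differ by $O(k')$.

Now $\int_0^\infty\xi|U_1|\,d\xi<\infty$ and $K^2k'\to0$. Gronwall's inequality therefore shows that at $\xi=0$ the values differ by $o(1)$ and the derivatives by $o(1+p)$, uniformly in $p$. The same argument applies on the right half of the midline. Evaluating $W(S_l\chi_+,\chi_-)$ and $W(S_r\chi_+,\chi_-)$ at its two ends gives

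$$\alpha W=-2ip\,\tau_1(-p)+o(1+p),\qquad \alpha'W=-2ip\,e^{-2iKp}\tau_2(p)+o(1+p).$$

We have $|p\,\tau_i(p)|\ge c(1+p)$. Hence $\rho\ne0$, and $\phi=2Kp-\arg\tau(p)+o(1)$ uniformly for $p>0$ as $m\to1$. By (27), $\phi$ starts near $(N-1)\pi$ and tends to $+\infty$. So there are energies $y_N<y_{N+1}<\cdots$ with $\phi(y_n)=n\pi$, and (25) holds at each of them. For fixed $m$, (23) gives $2K\sqrt{y_n}=n\pi+o(1)$ as $n\to\infty$.

Consider next $E=V_0-\eta^2$, where $\eta>0$ is fixed and $\tau(i\eta)\neq0$. Take the transfer matrix of $U_i$ across $[-K/2,K/2]$ and multiply it by $e^{-K\eta}$. Expressing it through the Jost solutions shows that it tends to $\tau_i(i\eta)$ times the projection onto $(1,\eta)$ along $(1,-\eta)$. An error in the potential of $L^1$ norm $O(Kk')$ does not change this limit. Thus

$$e^{-2K\eta}\,\Delta(V_0-\eta^2)\longrightarrow\tau(i\eta). \tag{28}$$

The right side is positive for large $\eta$ and changes sign $N$ times. We can therefore fix $y_0<\dots<y_{N-1}<V_0$ such that, for $m$ near 1, we have $(-1)^n\Delta(y_n)>2$ and $y_{N-1}<y_N$.

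We now have an increasing sequence with $(-1)^n\Delta(y_n)\ge2$ for every $n\ge0$. Choose a zero $z_n$ of $\Delta$ in each interval $(y_n,y_{n+1})$. Counting multiplicities, $\Delta^2-4$ has at least one zero below $z_0$ and at least two in each interval $(z_{n-1},z_n)$. It thus has at least $2n+1$ real zeros below $z_n$.

By (8), $2K\sqrt{z_n}=(n+\frac12)\pi+o(1)$. The counting lemma leaves no room for nonreal zeros, and Lemma 1 completes the proof of Theorem 4. ∎

As an illustration, we solve one family for every $m$. Take

$$a=\tfrac32,\qquad b=-\tfrac12,\qquad -\tfrac12<g<f,\qquad f+g<0 .$$

Then $\mu=(2,-2,\mu_3,\mu_4)$ with $0<\mu_4<\mu_3<1$, so $D_1<0$.

For the equivalent parameters $(2,2,\mu_3,-\mu_4)$, we have $P(j)>0$ at every odd $j$. By Lemma 3 all zeros of $\Delta-2$ are real. By Lemma 1, every multiple zero of $\Delta+2$ is then real as well.

The antiperiodic matrix has three blocks: $\kappa\le-3$, $\kappa=\pm1$ and $\kappa\ge3$. Lemma 4, applied to the parameters $(\mu_3,\mu_4,2,-2)$, shows that the eigenvalues of the last block are multiple zeros. The reflection $\kappa\to-\kappa$ turns the first block into the block $\kappa\geq3$ for $(-\mu_3,-\mu_4,2,-2)$. These parameters have the same $\Delta$, so the eigenvalues of the first block are multiple zeros too.

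Only the middle block can therefore have nonreal eigenvalues. By (11) and (12) its eigenvalues are

$$E=1+m+m(f+\tfrac12)^2\pm2\sqrt{m\big[(g+\tfrac12)^2-(1-m)(f+\tfrac12)^2\big]} .$$

Hence the whole spectrum is real if and only if

$$m\ge1-\Big(\frac{2g+1}{2f+1}\Big)^2. \tag{29}$$

For example, with $f=0$ and $g=-\frac14$, the potential

$$\frac{15}4m\,\mathrm{sn}^2x-\frac m4\frac{\mathrm{cn}^2x}{\mathrm{dn}^2x}-\frac3{16\,\mathrm{sn}^2x}$$

has real spectrum exactly when $m\ge\frac34$.

## VII. Conclusion and Open Problems

For arbitrary real parameters, the four numbers (3) decide whether the potential (2) has real spectrum for every $m$. When it does, they also decide which gaps close and which closed gaps carry two independent periodic or antiperiodic solutions.

For nonresonant parameters there are three possibilities. If no $D_n$ is negative, the spectrum is always real. If infinitely many are negative, it is never real. In the remaining case it is complex for small $m$ and real for $m$ near 1. By [7], this last behaviour does not occur for integer parameters.

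Three questions remain open.

(i) In Theorem 4(ii), is there always a single transition value of $m$, as in (29)?

(ii) What happens near $m=1$ for resonant parameters with finitely many negative $D_n$? The integer case is settled in [7], and we have not reproved that part of their theorem.

(iii) What replaces (C) when a coupling constant such as $a(a+1)$ is less than $-\frac14$, so that some of the $\mu_i$ are complex?

## References

[1] A. Khare and U. Sukhatme, *Some exact results for mid-band and zero band-gap states of associated Lamé potentials*, J. Math. Phys. **42** (2001) 5652; quant-ph/0105044.

[2] W. Magnus and S. Winkler, *Hill's Equation* (Wiley, 1966), Ch. 7.

[3] H. Volkmer, *Coexistence of periodic solutions of Ince's equation*, Analysis **23** (2003) 97.

[4] A. Khare and U. Sukhatme, *PT-invariant periodic potentials with a finite number of band gaps*, math-ph/0505027.

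[5] F. Gesztesy and R. Weikard, *Treibich–Verdier potentials and the stationary (m)KdV hierarchy*, Math. Z. **219** (1995) 451.

[6] Z. Chen and C.-S. Lin, *Sharp nonexistence results for curvature equations with four singular sources on rectangular tori*, Amer. J. Math. **142** (2020) 1269.

[7] Z. Chen, E. Fu and C.-S. Lin, *A necessary and sufficient condition for the Darboux–Treibich–Verdier potential with its spectrum contained in $\mathbb R$*, arXiv:2001.11244.

[8] W. A. Haese-Hill, M. A. Hallnäs and A. P. Veselov, *On the spectra of real and complex Lamé operators*, arXiv:1609.06247.

[9] H. Volkmer, *The coexistence problem for the Heun equation*, AMS meeting abstract 1001-33-217 (2004).

[10] F. S. Rofe-Beketov, *The spectrum of non-selfadjoint differential operators with periodic coefficients*, Soviet Math. Dokl. **4** (1963) 1563.

[11] F. Gesztesy and R. Weikard, *Picard potentials and Hill's equation on a torus*, Acta Math. **176** (1996) 73.

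[12] S. N. M. Ruijsenaars, *Hilbert–Schmidt operators vs. integrable systems of elliptic Calogero–Moser type III. The Heun case*, SIGMA **5** (2009) 049.

[13] K. Takemura, *Integral transformation of Heun's equation and some applications*, arXiv:1008.4007.

[14] Z. Chen, T.-J. Kuo, C.-S. Lin and K. Takemura, *Real-root property of the spectral polynomial of the Treibich–Verdier potential and related problems*, arXiv:1610.02216.

[15] A. Eremenko, A. Gabrielov and V. Tarasov, *Spherical quadrilaterals with three non-integer angles*, arXiv:1504.02928.

[16] H. Volkmer, *Eigenvalue problems for Lamé's differential equation*, SIGMA **14** (2018) 131.

[17] M. Jimbo, *Monodromy problem and the boundary condition for some Painlevé equations*, Publ. RIMS **18** (1982) 1137.

[18] H. Volkmer, *On the Hill discriminant of Lamé's differential equation*, arXiv:2306.12539.

[19] G. Lévai, F. Cannata and A. Ventura, *Algebraic and scattering aspects of a PT-symmetric solvable potential*, J. Phys. A **34** (2001) 839.
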